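\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem,hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\amp}{\mathbf{a}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal well-posedness and corner formation]{Optimal well-posedness and corner formation\\ for the binormal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the solutions of the binormal flow whose filament function is a superposition of Schr\"odinger evolutions of Dirac masses at the integers, with coefficients in $l^{2,s}$. Banica, Luc\`a, Tzvetkov and Vega constructed them for $s>0$, and obtained a continuous limit curve at the singular time for $s>1/6$. The limit was known to be a polygonal line for $s>3/2$. We treat the whole range $s>-1/2$, with no smallness assumption. The solution map extends continuously, the curves converge to a polygonal line at the sharp rate $\sqrt t$, and the tangent vectors converge away from the integers. Moreover, the map sending the datum to the limit is a homeomorphism onto an explicit space of polygonal lines. Well-posedness fails for every $s\leq-1/2$. As a consequence, the convergence result for random curves extends from $s>0$ to $s>-1/2$, with no loss in the H\"older exponent.
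\end{abstract}
\maketitle

\section{Introduction}
\subsection{The framework}
A classical model for the motion of a vortex filament is the binormal flow
\begin{equation}\label{BF}
\chi_t=\chi_x\wedge\chi_{xx},
\end{equation}
where $x\in\R$ is the arclength parameter of the curve $\chi(t)$. We write $T=\chi_x$ for the tangent vector. Hasimoto's construction \cite{H} associates a solution of \eqref{BF} with each smooth solution of
\begin{equation}\label{NLS}
iu_t+u_{xx}+\tfrac12|u|^2u=0.
\end{equation}
The function $u(t)$ is called a filament function of $\chi(t)$. With the normalization \eqref{NLS}, its modulus is the curvature. This paper concerns filament functions of the form
\begin{equation}\label{ansatz}
u(t,x)=\sum_{j\in\Z}A_j(t)\frac{e^{i\frac{(x-j)^2}{4t}}}{\sqrt t},\qquad
\|A\|_{l^{2,s}}^2:=\sum_{j\in\Z}\langle j\rangle^{2s}|A_j|^2<\infty .
\end{equation}
For $0<t\leq1$, let $\Omega^s_t$ be the set of curves having such a filament function, and let $\Omega_t^\infty=\bigcap_s\Omega_t^s$. These sets were introduced in \cite{BLTV2}. We shall see in \S\ref{ssfil} that they make sense for all $s>-\frac12$, and consist of $C^1$ curves in $H^{2+s}_{loc}$. Solving \eqref{NLS} from time $1$ and applying Hasimoto's construction defines the \emph{Hasimoto solution map}
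$$\Psi_{1,t}:\Omega_1^\infty\to\Omega_t^\infty,\qquad 0<t\leq1 .$$

We complete this family of sets at the singular time $t=0$. Let $\Omega_0^s$ be the set of arclength parametrized curves that are affine on every $[j,j+1]$, $j\in\Z$, and whose angles $\theta_j\in(0,\pi]$ at $x=j$ satisfy
\begin{equation}\label{angle}
\sin\frac{\theta_j}2=e^{-\frac\pi2\alpha_j^2},\qquad \alpha_j\geq0,\qquad\{\alpha_j\}\in l^{2,s}.
\end{equation}
The value $\theta_j=\pi$ means that there is no corner. The \emph{amplitudes} $\amp(\gamma)$ of a curve $\gamma\in\Omega^s_t$ are $\{|A_j|\}$ if $t>0$, and $\{\alpha_j\}$ if $t=0$. We compare two curves, at the same time or at different times, by
$$d_s(\gamma,\tilde\gamma)=\sup_{x\in\R}\frac{|\gamma(x)-\tilde\gamma(x)|}{\langle x\rangle^2}+\|\amp(\gamma)-\amp(\tilde\gamma)\|_{l^{2,s}}.$$
In $\Omega_t^s$ with $t>0$, convergence for $d_s$ amounts to convergence of the curves in $H^{2+s}_{loc}$ and of the coefficients in $l^{2,s}$, up to constant phases (Lemma \ref{lemtop}). This is the topology of \cite{BLTV2}.

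\subsection{Deterministic results}
A single term in \eqref{ansatz} gives the self-similar solutions, which form one corner. They were described by Guti\'errez, Rivas and Vega \cite{GRV}, to whom the law \eqref{angle} is due. Banica and Vega \cite{BV} constructed the evolution of polygonal lines, and the problem with data at $t=1$ was studied by Banica, Luc\`a, Tzvetkov and Vega \cite{BLTV1,BLTV2}. At the level of \eqref{NLS}, small coefficients in $l^p$, $p<\infty$, were considered by Bravin and Vega \cite{BrV}. We refer to \cite{DMV} for a recent survey. The results closest to ours can be summarized as follows.

\begin{theorem}[\cite{BV,BLTV1,BLTV2}; see Theorems 1.2 and 1.3 in \cite{BLTV2}]\label{thold}
For $s>0$ the map $\Psi_{1,t}$ extends continuously from $\Omega_1^s$ to $\Omega_t^s$ and yields weak solutions of \eqref{BF}. For $s>\frac16$ these solutions converge uniformly to a continuous curve as $t\to0$, and have $C^{\frac12}$ trajectories. For $s>\frac32$ the limit is a polygonal line, the tangent vectors converge, and each element of $\Omega_0^s$ is reached exactly once.
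\end{theorem}

In \cite{BLTV2} it is asked whether the limit remains polygonal, and whether the tangent vectors still converge, for smaller $s$. It is also observed there that $s>\frac16$ could be replaced by $s>0$ if an open $L^4_tL^\infty_x$ Strichartz estimate on the circle were true. Our main result answers both questions, without that estimate, in the whole range $s>-\frac12$.

\begin{theorem}\label{thmain}
Let $s>-\frac12$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $0<t\leq1$, the Hasimoto solution map has a unique continuous extension $\Psi_{1,t}:\Omega_1^s\to\Omega_t^s$. For $\chi_1\in\Omega_1^s$, the function $\chi(t)=\Psi_{1,t}(\chi_1)$ belongs to $C((0,1];H^{2+s}_{loc})$ and solves \eqref{BF} in the sense of distributions.
\item As $t\to0$, $\chi(t)$ converges for $d_s$ to a polygonal line $\chi(0)=:\Psi_{1,0}(\chi_1)\in\Omega_0^s$.
\item For every $t\in[0,1]$, including $t=0$, the map $\Psi_{1,t}$ is a homeomorphism from $\Omega_1^s$ onto $\Omega_t^s$. If $\chi_1^n\to\chi_1$ in $\Omega_1^s$, then $\sup_{t\in[0,1]}d_s(\Psi_{1,t}(\chi^n_1),\chi(t))\to0$.
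\item Let $s_0\in(-\frac12,0)$ with $s_0\leq s$, let $k\in\Z$, and suppose that $\|\{A_{j+k}(1)\}_j\|_{l^{2,s_0}}\leq R$. There is $C=C(R,s_0)$ such that, for $|x-k|\leq\frac12$ and $0\leq t'<t\leq1$,
\begin{align}
|\chi(t,x)-\chi(t',x)|&\leq C\sqrt{t-t'},\label{holder}\\
|T(t,x)-T(0,x)|&\leq C\frac{\sqrt t}{|x-k|}\qquad(x\neq k),\label{tangent}\\
\big||A_k(t)|^2-\alpha_k^2\big|&\leq Ct^{\frac14},\label{ampl}\\
\big||\chi(t,k)-\chi(0,k)|-2\alpha_k\sqrt t\,\big|&\leq Ct^{\frac7{12}},\label{corner}
\end{align}
where $\{\alpha_j\}=\amp(\chi(0))$.
\end{enumerate}
\end{theorem}

For $s<0$ the curvature need not be a function. The right-hand side of \eqref{BF} is then the product of an element of $H^{1+s}_{loc}$ and an element of $H^s_{loc}$, which is well defined since $s>-\frac12$. As in Theorem \ref{thold}, uniqueness is understood among limits of smooth solutions.

If $A(1)\in l^p$ for some $p<\infty$, and in particular if $s\geq0$, then the constant in (iv) can be taken independent of $k$. This follows from H\"older's inequality, with $s_0$ close to $-\frac12$. In this case the convergence to the polygonal line is uniform on $\R$.

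Estimate \eqref{corner} shows that the exponent $\frac12$ in \eqref{holder} is attained at every corner. It also shows that \eqref{holder} cannot hold with a constant independent of $x$ when $\{\alpha_j\}$ is unbounded. By (iii), such solutions exist for every $s\in(-\frac12,0)$.

The range of $s$ in Theorem \ref{thmain} is optimal. Outside it, continuity already fails at the straight line, which is a stationary solution.

\begin{theorem}\label{thill}
Let $s\leq-\frac12$. There are data $\chi_1^n\in\Omega_1^\infty$ converging in $C^1_{loc}$ to a straight line $\gamma$, with $\|A^n(1)\|_{l^{2,s}}\to0$, whose evolutions $\chi^n$ behave as follows.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $s<-\frac12$, then $\liminf_n|\chi^n(t,0)-\gamma(0)|\geq2(1-t)$ for every $t\in(0,1)$.
\item If $s=-\frac12$, then $\|A^n(t_n)\|_{l^{2,s}}\to\infty$ for some times $t_n\to1$.
\end{enumerate}
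\end{theorem}

\subsection{Probabilistic results}
Let $\{g_j^\omega\}$ be independent standard complex Gaussians, and let $\chi_1^\omega$ be a curve with coefficients
$$A_j^\omega(1)=\frac{g_j^\omega\, e^{ij^2/4}}{(1+|j|^{2s+1})^{1/2}}.$$
For $s>0$, Theorem 1.4 of \cite{BLTV2} gives almost surely a continuous limit curve and $C^{\frac12-\varepsilon}$ trajectories. Its proof relies on a quasi-invariant measure. Now let $s>-\frac12$. Taking expectations, we see that $A^\omega(1)$ belongs almost surely to $l^{2,s'}$ for all $s'<s$, and to $l^p$ when $p(s+\frac12)>1$. Theorem \ref{thmain} therefore has the following consequence.

\begin{corollary}
Let $s>-\frac12$. Almost surely, $\chi^\omega(t)=\Psi_{1,t}(\chi_1^\omega)$ converges uniformly on $\R$ to a polygonal line as $t\to0$, and \eqref{holder}--\eqref{corner} hold with a constant $C(\omega)$ independent of $k$. In particular the trajectories are $C^{\frac12}$ on $[0,1]$.
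\end{corollary}

The spatial H\"older regularity of random curves, which is also proved in \cite{BLTV2}, is not considered here.

\medskip
The proof of Theorem \ref{thmain} has three ingredients. The first is a bound on $A(t)$, with compactness, that is uniform in time. For $s<0$ we use the perturbation determinant of Killip, Vi\c san and Zhang \cite{KVZ}. It is not conserved in our setting, but its derivative is integrable up to the singular time.

The second is a description of the curve at a fixed time. We factor the frame near an integer into a self-similar frame, a small oscillating correction and a slowly varying part. This is a multiplicative version of the integrations by parts in \cite{BV}. The equation is then used only after averaging in $x$, so no pointwise bound on $u$ is needed.

The third is a uniqueness result for limits of smooth solutions, valid also for data at $t=0$. We compare two solutions through an entire function built from Takhtajan's Lax pair \cite{Ta}, and show that this function is constant. This use of the Phragm\'en--Lindel\"of principle is modelled on Bennewitz's proof of the local Borg--Marchenko theorem \cite{Be}. Combining equicontinuity with convergence in a weak topology is also the scheme of Harrop-Griffiths, Killip and Vi\c san \cite{HKV}, who solve \eqref{NLS} in $H^s(\R)$ for $s>-\frac12$. Their theorem does not apply to \eqref{ansatz}, which has no decay.

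Section \ref{secprel} contains preliminary material. The three ingredients are the subject of Sections \ref{secbounds}, \ref{seccorners} and \ref{secuniq}. Theorems \ref{thmain} and \ref{thill} are proved in Sections \ref{secmain} and \ref{secill}.

\section{Preliminaries}\label{secprel}
Until the end of Section \ref{secmain} we fix $s>-\frac12$ and $s_0\in(-\frac12,0)$ with $s_0\leq s$, and we set
$$\sigma=1+s_0\in(\tfrac12,1).$$
We identify $\R^3$ with the imaginary quaternions, spanned by $\qi,\qj,\qk$, and $\CC$ with the span of $1$ and $\qi$. The product of two elements of $\CC\qk$ lies in $\CC$.

\subsection{Local norms}
For a bounded interval $I$ and $0<\mu<1$, let
$$|f|_{\mu,I}^2=\iint_{I\times I}\frac{|f(x)-f(y)|^2}{|x-y|^{1+2\mu}}\,dxdy,\qquad [f]_I=|I|^{\sigma-\frac12}|f|_{\sigma,I},\qquad \|f\|_I=\sup_I|f|+[f]_I.$$
We also set $\cN_I(g)=[f]_I$, where $f$ is a primitive of $g$. The quantities $[f]_I$ and $\|f\|_I$ are invariant under rescaling of $I$. For $I=(0,1)$, $\cN_I$ is an equivalent norm on $H^{\sigma-1}(I)$, the dual of $H^{1-\sigma}(I)$. Since $\sigma>\frac12$, the Sobolev embedding and product rules give
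\begin{equation}\label{rules}
\begin{gathered}
\osc_If\lesssim[f]_I,\qquad\|fg\|_I\lesssim\|f\|_I\|g\|_I,\qquad \cN_I(g)\lesssim|I|\sup_I|g|,\\
\cN_I(fg)+\cN_I(gf)\lesssim\|f\|_I\,\cN_I(g).
\end{gathered}
\end{equation}
Directly from the definition,
\begin{equation}\label{mono}
\cN_J(g)\leq(|J|/|I|)^{\sigma-\frac12}\cN_I(g),\qquad J\subset I.
\end{equation}
If $q\in H^\sigma(I)$ satisfies $q_x=q\Theta$ and $|q|\leq1$, then
\begin{equation}\label{ode}
\cN_I(\Theta)\leq K\quad\Longrightarrow\quad[q]_I\leq C(K)\,\cN_I(\Theta).
\end{equation}
Indeed $[q]_I\lesssim(1+[q]_I)\cN_I(\Theta)$, which proves \eqref{ode} for small $K$. In general we use \eqref{mono} and cover $I$ by $C(K)$ short overlapping intervals.

Finally, for $u$ as in \eqref{ansatz},
\begin{equation}\label{ubound}
\cN_I(u(t))\lesssim|I|^{\sigma-\frac12}(t+L|I|)^{1-\sigma}\|A(t)\|_{l^{2,s_0}}\qquad\text{if } I\subset[-L,L],\ |I|\leq t.
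\end{equation}
To see this, write $u=t^{-\frac12}e^{ix^2/4t}f(x/2t)$, where $f$ is $2\pi$-periodic and $\|f\|_{H^{s_0}}\simeq\|A\|_{l^{2,s_0}}$. Scaling and \eqref{mono} give $\cN_I(f(\cdot/2t))\lesssim(|I|/t)^{\sigma-\frac12}\,t\,\|A\|_{l^{2,s_0}}$. By interpolation between $L^2$ and $H^1$, and duality, multiplication by $e^{ix^2/4t}$ costs a factor $C(1+L|I|/t)^{1-\sigma}$.

\subsection{Filament functions and the sets $\Omega_t^s$}\label{ssfil}
For $u\in H^s_{loc}(\R,\CC)$ consider the equation
\begin{equation}\label{frame}
q_x=q\Gamma,\qquad\Gamma=\tfrac12u\qk,\qquad|q(0)|=1.
\end{equation}
By \eqref{rules} and \eqref{mono}, it is solved by contraction in $H^\sigma$ on short intervals. The product rules then show that $q\in H^{1+s}_{loc}$, with continuous dependence on $(q(0),u)$. Since $\Gamma$ is imaginary, $|q|=1$. The frame $(T,e_1,e_2)=(q\qi\bar q,q\qj\bar q,q\qk\bar q)$ satisfies the parallel frame equations
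$$T_x=(\re u)e_1+(\im u)e_2,\qquad\partial_xe_1=-(\re u)T,\qquad\partial_xe_2=-(\im u)T.$$
We say that $u$ is a filament function of $\gamma$ if $\gamma_x=q\qi\bar q$ for a solution of \eqref{frame}. This defines $\Omega_t^s$ for all $s>-\frac12$.

The curve determines $u$ up to a constant phase, so that $\amp(\gamma)$ is well defined. Indeed, if $q$ and $\tilde q$ give the same tangent vector, then $\zeta=\bar q\tilde q$ takes values in $\CC$, while $\zeta_x=\zeta\tilde\Gamma-\Gamma\zeta$ takes values in $\CC\qk$. Hence $\zeta$ is constant and $\tilde u=\bar\zeta^2u$.

\begin{lemma}\label{lemtop}
Let $t_n\to t>0$, and let $\gamma_n\in\Omega^s_{t_n}$ converge locally uniformly to $\gamma$. Suppose that $\{\amp(\gamma_n)\}$ is relatively compact in $l^{2,s}$. Then $\gamma\in\Omega^s_t$, and $\gamma_n\to\gamma$ for $d_s$ and in $H^{2+s}_{loc}$. The coefficients converge in $l^{2,s}$ up to constant phases.
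\end{lemma}
\begin{proof}
Every subsequence has a further subsequence along which $q_n(0)$ converges and $A^n$ converges in $l^{2,s}$. Then $u_n$ converges in $H^s_{loc}$, and $q_n$ in $H^{1+s}_{loc}$. The limit of $u_n$ is a filament function of $\gamma$, and is thus unique up to a phase.
\end{proof}

By continuous dependence, truncating the coefficients shows that $\Omega^\infty_t$ is dense in $\Omega_t^s$ for $t>0$.

\subsection{The NLS equations}
We use the pseudo-conformal transformation in the form
$$u(t,x)=\frac{e^{ix^2/4t}}{\sqrt t}\,\overline{v}(\tau,y),\qquad\tau=\frac1{4t},\quad y=\frac x{2t}.$$
It turns \eqref{NLS}--\eqref{ansatz} into
\begin{equation}\label{NLSv}
iv_\tau+v_{yy}+\frac1{2\tau}|v|^2v=0,\qquad\tau\geq\tfrac14,\quad y\in\T=\R/2\pi\Z,
\end{equation}
and the Fourier coefficients of $v$ satisfy $|\hat v_j(\tau)|=|A_j(t)|$. The $L^2$ norm of $v$ is conserved. By Bourgain's theory \cite{Bo} (see \S2.2 of \cite{BLTV1} for this equation), smooth data given at any time have global smooth solutions. Moreover, for $r\geq0$ and $\tau_0\geq\frac14$,
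\begin{equation}\label{stri}
\|\langle\partial_y\rangle^rv\|_{L^4([\tau_0,\tau_0+1]\times\T)}\leq C(r,\|v\|_{L^2})\|v(\tau_0)\|_{H^r}.
\end{equation}
By a \emph{smooth solution} of \eqref{BF} we always mean one obtained by Hasimoto's construction from a smooth solution of \eqref{NLSv}. There is one through each curve of $\Omega^\infty_{t_0}$, $0<t_0\leq1$. If $\chi$ is a smooth solution and $k\in\Z$, then $\chi(t,x+k)$ is a smooth solution with coefficients $A_{\cdot+k}=\{A_{j+k}\}_j$.

\subsection{The self-similar solutions}\label{ssself}
Given $a\in\CC$ and $t>0$, define
$$\Gamma_0=\frac{a\,e^{ix^2/4t}}{2\sqrt t}\qk,\qquad S_x=S\Gamma_0,\quad S(0)=1,\qquad T_S=S\qi\bar S,\qquad B=T_S\wedge T_S',$$
and $G_t=xT_S+2tB$. The frame equations give $|T_S'|=|B|=|a|/\sqrt t$ and $B'=-\frac x{2t}T_S'$. Therefore
\begin{equation}\label{G}
G_t'=T_S,\qquad|G_t(x)|^2=x^2+4t|a|^2 .
\end{equation}
For fixed $a$, $G_t(x)=\sqrt t\,G_1(x/\sqrt t)$ is the self-similar solution of \eqref{BF}. It is a smooth solution with $A_0(1)=a$ and $A_j=0$ for $j\neq0$.

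Integrating $T_S'=-2tB'/x$ by parts, we see that $T_S$ has limits $b^\pm$ at $\pm\infty$, and that
\begin{equation}\label{TS}
|T_S(x)-b^\pm|\leq\frac{4|a|\sqrt t}{|x|},\qquad\pm x>0.
\end{equation}
Since $(G_t/x)'=-2tB/x^2$, we have $G_t(x)-xb^+=2tx\int_x^\infty y^{-2}B\,dy$ for $x>0$. Write $B=(T_S-b^+)\wedge T_S'+b^+\wedge(T_S-b^+)'$ and integrate the second term by parts. By \eqref{TS},
\begin{equation}\label{Gas}
|G_t(x)-xb^+|\lesssim\frac{|a|^2t}x+\frac{|a|t^{3/2}}{x^2},\qquad x>0.
\end{equation}
The only fact we need from \cite{GRV} is the value of the angle:
\begin{equation}\label{GRV}
\frac{1+b^+\cdot b^-}2=e^{-\pi|a|^2}.
\end{equation}

\section{Uniform in time bounds}\label{secbounds}
\begin{prop}\label{propbound}
Let $s>-\frac12$ and let $\mathcal V$ be a family of smooth solutions of \eqref{NLSv}. For each $v\in\mathcal V$ choose a time $\tau_v\geq\frac14$. If $\{v(\tau_v):v\in\mathcal V\}$ is bounded in $H^s(\T)$, then so is $\{v(\tau):v\in\mathcal V,\ \tau\geq\frac14\}$. The same holds with ``relatively compact'' in place of ``bounded''.
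\end{prop}

\begin{proof}
\emph{The case $s<0$.} For $f\in C^\infty(\T)$, $\kappa\geq1$ and $m\geq1$, let
$$\beta_m(\kappa;f)=\frac1m\re\tr\Big\{\big[(\kappa-\partial)^{-\frac12}f(\kappa+\partial)^{-1}\bar f(\kappa-\partial)^{-\frac12}\big]^m\Big\}.$$
We use the following results of \cite[\S4]{KVZ}, rescaled to $\T$. First,
\begin{equation}\label{KVZ}
\beta_1\simeq\sum_j\frac{\kappa|\hat f_j|^2}{4\kappa^2+j^2},\qquad
|\beta_m|\leq\Big(C\sum_j\frac{\log(4+j^2/\kappa^2)}{\sqrt{4\kappa^2+j^2}}|\hat f_j|^2\Big)^m.
\end{equation}
Second, while the last sum is small, the series $\sum_m\beta_m$ can be differentiated term by term, and it is conserved by the flow of $if_\tau+f_{yy}+2|f|^2f=0$.

By homogeneity, for $0<c\leq1$ the series $\sum_mc^{m-1}\beta_m$ is conserved when the nonlinearity is $2c|f|^2f$. Equation \eqref{NLSv} corresponds to $c(\tau)=\frac1{4\tau}$. In the chain rule only the derivative of $c$ contributes, so that
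\begin{equation}\label{almost}
\frac d{d\tau}\sum_{m\geq1}c^{m-1}\beta_m(\kappa;v)=c'\sum_{m\geq2}(m-1)c^{m-2}\beta_m(\kappa;v),\qquad\int_{1/4}^\infty|c'|\,d\tau=1.
\end{equation}

For $K\geq1$ set $\|f\|_{(K)}^2=\sum_j(K^2+j^2)^s|\hat f_j|^2$. Since $-\frac12<s<0$, \eqref{KVZ} gives
$$\int_K^\infty\beta_1(\kappa;f)\kappa^{2s}d\kappa\simeq\|f\|_{(K)}^2,\qquad|\beta_m(\kappa;f)|\leq\big(C\kappa^{-1-2s}\|f\|_{(K)}^2\big)^m\quad(\kappa\geq K).$$
Let $X$ be the supremum of $\|v\|^2_{(K)}$ on a compact time interval containing $\tau_v$, and assume that $K^{-1-2s}X$ is small. By \eqref{almost}, on this interval
$$|\beta_1(\kappa;v(\tau))-\beta_1(\kappa;v(\tau_v))|\lesssim\kappa^{-2-4s}X^2,\qquad\kappa\geq K.$$
Integrating against $\kappa^{2s}d\kappa$, we get $X\leq C\|v(\tau_v)\|_{(K)}^2+CK^{-1-2s}X^2$. A continuity argument now yields
$$\sup_{\tau\geq1/4}\|v(\tau)\|^2_{(K)}\leq2C\|v(\tau_v)\|^2_{(K)},\qquad K\geq K_0,$$
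where $K_0$ depends only on $s$ and on a bound for $\|v(\tau_v)\|_{H^s}$. This proves boundedness. It also proves compactness, because a bounded subset of $H^s$ is relatively compact if and only if $\|f\|_{(K)}\to0$ uniformly on it as $K\to\infty$.

\smallskip
\emph{The case $s\geq0$.} We integrate by parts in time, as in \cite{BLTV1}. Let $0\leq m\leq1$ be a smooth function, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For dyadic $N\geq1$ put $m_N=m(\cdot/N)$ and $\mathcal E_N=\sum_jm_N(j)|\hat v_j|^2$. We claim that if the family is bounded in $H^r$ uniformly in time, for some $r\geq0$, then
\begin{equation}\label{tail}
|\mathcal E_N(\tau)-\mathcal E_N(\tau_v)|\lesssim N^{-2r-\frac14}.
\end{equation}
Define $\varphi=0$ if $ab=0$, and otherwise
$$\varphi(k,a,b)=\frac{m_N(k)-m_N(k+a)+m_N(k+a+b)-m_N(k+b)}{ab}.$$
Then $|\varphi|\lesssim g(a)g(b)$, where $g(a)=(N+|a|)^{-1}$. Let
$$Q(f_1,f_2,f_3,f_4)=\sum_{k,a,b}\varphi(k,a,b)\,\hat f_1(k)\overline{\hat f_2(k+a)}\hat f_3(k+a+b)\overline{\hat f_4(k+b)}.$$
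After symmetrization, $\tau\mathcal E_N'$ is a constant multiple of this sum with $f_i=v$ and with $ab\,\varphi$ in place of $\varphi$. The same is true of the contribution of $v_{yy}$ to $\frac d{d\tau}Q(v,v,v,v)$, since $k^2-(k+a)^2+(k+a+b)^2-(k+b)^2=2ab$. An integration by parts in $\tau$ gives
\begin{equation}\label{ibp}
|\mathcal E_N(\tau)-\mathcal E_N(\tau_v)|\lesssim\sup_\tau|Q(v,v,v,v)|+\int_{1/4}^\infty|Q(|v|^2v,v,v,v)|\frac{d\tau}{\tau^2}.
\end{equation}
Here we used the symmetries of $\varphi$ to put the cubic term in the first position.

Bound $\hat f_3$ by its supremum, and use Young's inequality $l^{8/7}*l^2\subset l^{8/3}$ with $\|g\|_{l^{8/7}}\simeq N^{-1/8}$. This gives
$$|Q|\lesssim\|\hat f_1\|_{l^4}\|\hat f_3\|_{l^\infty}\big\|g*|\hat f_2|\big\|_{l^{8/3}}\big\|g*|\hat f_4|\big\|_{l^{8/3}}\lesssim N^{-\frac14}\|\hat f_1\|_{l^4}\prod_{i=2}^4\|\hat f_i\|_{l^2}.$$
On the support of $\varphi$, at least two of the four frequencies have size at least $N/3$. We therefore gain a factor $N^{-2r}$ by putting the weight $\langle k\rangle^r$ in each norm. Finally, the Hausdorff--Young inequality and the fractional Leibniz rule give
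$$\|\langle k\rangle^r\widehat{|v|^2v}\|_{l^4}\lesssim\|v\|_{L^4}^2\|\langle\partial_y\rangle^rv\|_{L^4}.$$
By \eqref{stri}, the right-hand side has uniformly bounded integrals on unit time intervals. Thus \eqref{ibp} implies \eqref{tail}.

By conservation of mass, \eqref{tail} holds with $r=0$, and this proves the proposition for $s=0$. For $s>0$ and dyadic $K$ we have
$$\sum_{|j|\geq2K}|j|^{2s}|\hat v_j|^2\lesssim\sum_{N\geq K}N^{2s}\mathcal E_N\lesssim\sum_{|j|\geq K}|j|^{2s}|\hat v_j|^2.$$
Hence \eqref{tail} gives both conclusions when $0<s<r+\frac18$. Any $s>0$ is reached in finitely many steps.
\end{proof}

\section{Formation of the corners}\label{seccorners}
In this section implicit constants depend only on $R$ and $s_0$. We set $I_0=[-\frac34,\frac34]$.

\subsection{The curve at a fixed time}
\begin{prop}\label{propfixed}
Let $0<t\leq1$, and let $T$ be the tangent vector of a curve in $\Omega_t^\infty$ with $\|A\|_{l^{2,s_0}}\leq R$. Let $T_S$ be as in \S\ref{ssself}, with $a=A_0$. There is a rotation $\mathcal R$ such that, for $x,y\in I_0$ and for all intervals $J\subset I_0$,
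\begin{gather}
|T(x)-\mathcal RT_S(x)|\lesssim|x|+\sqrt t,\label{f1}\\
|T(x)-T(y)|\lesssim\frac{\sqrt t}{|x|}\qquad\text{if } xy>0,\ |x|\leq|y|,\label{f2}\\
|T|^2_{\frac12,J}\lesssim1+\frac{|J|}{\sqrt t}\osc_JT,\qquad|T|^2_{\sigma,I_0}\lesssim t^{-\sigma}.\label{f3}
\end{gather}
\end{prop}

\begin{proof}
In this proof $I$ denotes any subinterval of $I_0$ with $|I|\leq t$. Let $q$ and $\Gamma$ be as in \eqref{frame}. By \eqref{ubound} and \eqref{ode},
\begin{equation}\label{cell}
\cN_I(\Gamma)+\cN_I(\Gamma_0)+[q]_I+[S]_I+[T]_I+[T_S]_I\lesssim\sqrt t.
\end{equation}
We introduce an approximate primitive $w$ of $\Gamma-\Gamma_0$ on $I_0$, and the corresponding error:
$$w=\sum_{j\neq0}\frac{\sqrt t\,A_j}{i(x-j)}e^{i\frac{(x-j)^2}{4t}}\qk,\qquad
\rho=\Gamma-\Gamma_0-w_x=\sum_{j\neq0}\frac{\sqrt t\,A_j}{i(x-j)^2}e^{i\frac{(x-j)^2}{4t}}\qk.$$
Since $s_0>-\frac12$, we have $\sum_{j\neq0}|A_j|/|j|\lesssim1$. Thus $|w|+|\rho|\lesssim\sqrt t$ on $I_0$. Together with \eqref{rules} and \eqref{cell}, this gives
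$$\cN_I(\rho)\lesssim t^{\frac32},\qquad\|w\|_I\lesssim\sqrt t.$$
As $w$ is imaginary, $|1+w|\geq1$ and $\|(1+w)^{-1}\|_I\lesssim1$.

Define $Y$ by
$$q=Y\,S\,(1+w).$$
Then $1\lesssim|Y|\leq1$. Differentiating, we find
$$Y_x=Y\,S(D+E)\bar S,\qquad D=w\Gamma-\Gamma_0w,\qquad E=(\rho-Dw)(1+w)^{-1}.$$
By \eqref{rules},
\begin{equation}\label{DE}
\cN_I(D)\lesssim t,\qquad\cN_I(E)\lesssim t^{\frac32}.
\end{equation}
Now \eqref{ode} gives $[Y]_I\lesssim t$, and hence $|Y(x)-Y(y)|\lesssim t+|x-y|$ on $I_0$. Moreover,
\begin{equation}\label{TY}
T=q\qi q^{-1}=YT_SY^{-1}+O(\sqrt t).
\end{equation}
This proves \eqref{f1}, where $\mathcal R$ is conjugation by $Y(0)$. Since $|T_S'|\lesssim t^{-\frac12}$, it also proves
\begin{equation}\label{lip}
|T(x)-T(y)|\lesssim\frac{|x-y|}{\sqrt t}\qquad\text{if } x,y\in I_0,\ |x-y|\geq\frac t2.
\end{equation}

We prove \eqref{f2} for $0<x\leq y$; the other case is identical. The main point is that $D$ takes values in $\CC$, so that $SD\bar S$ commutes with $T_S=S\qi\bar S$. Hence $Z=Yb^+Y^{-1}$ satisfies
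$$Z_x=Y\big([SD\bar S,\,b^+-T_S]+[SE\bar S,\,b^+]\big)Y^{-1},$$
where $[\cdot,\cdot]$ is the commutator. For $I\subset[x,\frac34]$, \eqref{TS} and \eqref{cell} give $\|b^+-T_S\|_I\lesssim\sqrt t/x$. By \eqref{DE} it follows that $[Z]_I\lesssim t^{\frac32}/x$. Covering $[x,y]$ by at most $2/t$ such intervals, we get $|Z(x)-Z(y)|\lesssim\sqrt t/x$. By \eqref{TY} and \eqref{TS} we also have $|T-Z|\lesssim\sqrt t/x$ on $[x,y]$, and \eqref{f2} follows.

It remains to estimate $|T|_{\mu,J}^2$ for $\mu\in\{\frac12,\sigma\}$. If $|I|=t$, then \eqref{cell} gives $|T|^2_{\mu,I}\lesssim t^{2-2\mu}$. The pairs with $|x-y|\leq t/2$ are covered by $O(1/t)$ squares $I\times I$, so they contribute $O(t^{1-2\mu})$. Let $\eta=\osc_JT\leq2$. By \eqref{lip}, the other pairs contribute at most a constant times
$$|J|\int_0^\infty\min\Big(\eta^2,\frac{r^2}t\Big)\frac{dr}{r^{1+2\mu}}\lesssim|J|\,\eta^{2-2\mu}\,t^{-\mu}.$$
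Since $t^{1-2\sigma}\leq t^{-\sigma}$, this proves \eqref{f3}.
\end{proof}

We shall use the first bound in \eqref{f3} in the following form. If $\Phi$ is a smooth vector field supported in $J\subset I_0$, with $|\Phi|+|J||\Phi'|\lesssim1$, then
\begin{equation}\label{flux}
\Big|\int\Phi\cdot(T\wedge T_x)\,dx\Big|\lesssim1+\frac{|J|}{\sqrt t}\osc_JT.
\end{equation}
Indeed, the integral and $|T|_{\frac12,J}$ are invariant under rescaling of $J$, so we may assume $|J|=1$. Extend $T|_J$ to $\R$ in such a way that $\|T\|^2_{H^{1/2}(\R)}\lesssim1+|T|^2_{\frac12,J}$. The integral equals $\int T_x\cdot(\Phi\wedge T)$, which is $O(\|T\|^2_{H^{1/2}(\R)})$ by duality.

For each interval $J$ we fix a function $\phi_J\geq0$ of integral one, supported in $J$, obtained by translating and rescaling a fixed smooth bump.

\subsection{The limit $t\to0$}
\begin{prop}\label{proplimit}
Every smooth solution $\chi$ extends continuously to $[0,1]\times\R$, with $\chi(0)\in\Omega_0^s$ and $d_s(\chi(t),\chi(0))\to0$ as $t\to0$. If $k\in\Z$ and
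\begin{equation}\label{Rk}
\sup_{0<t\leq1}\|A_{\cdot+k}(t)\|_{l^{2,s_0}}\leq R,
\end{equation}
then \eqref{holder}--\eqref{corner} hold with $C=C(R,s_0)$.
\end{prop}

\begin{proof}
By Proposition \ref{propbound}, every $k$ satisfies \eqref{Rk} for some $R$. By translation we may take $k=0$. Since $\chi_t=T\wedge T_x$ and $T_t=(T\wedge T_x)_x$, estimate \eqref{flux} gives, for $J\subset I_0$,
\begin{equation}\label{avg}
\Big|\frac d{dt}\int\phi_J\chi\,dx\Big|+|J|\,\Big|\frac d{dt}\int\phi_JT\,dx\Big|\lesssim\frac1{|J|}+\frac{\osc_JT(t)}{\sqrt t}.
\end{equation}
Take $J\ni x$ with $|J|=\sqrt{t-t'}$. At all times $\chi(\cdot,x)$ is within distance $|J|$ of $\int\phi_J\chi$. Integrating \eqref{avg} over $[t',t]$, we obtain \eqref{holder} and the existence of $\chi(0)$.

Next take $J=\pm[\frac12,\frac34]$. By \eqref{avg} there are vectors $T^\pm$ such that $\int\phi_JT(t)=T^\pm+O(\sqrt t)$. With \eqref{f2} we get
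\begin{equation}\label{Tpm}
|T(t,x)-T^\pm|\lesssim\frac{\sqrt t}{|x|},\qquad0<\pm x\leq\tfrac34.
\end{equation}
Thus $|T^\pm|=1$, and $\chi(0)$ is affine on $\pm[0,\frac34]$ with derivative $T^\pm$. As the same holds around every integer, $\chi(0)$ is an arclength parametrized polygonal line, and \eqref{tangent} holds.

Let $\mathcal R_t$ be the rotation of Proposition \ref{propfixed} at time $t$, and let $b_t^\pm$, $G_t$ correspond to $a=A_0(t)$. Using \eqref{f1}, \eqref{TS} and \eqref{Tpm} at $x=\pm\frac12t^{1/4}$, we find
\begin{equation}\label{bpm}
|T^\pm-\mathcal R_tb_t^\pm|\lesssim t^{\frac14}.
\end{equation}
Since $\sin^2\frac{\theta_0}2=\frac12(1+T^+\cdot T^-)$, \eqref{GRV} yields $|\sin^2\frac{\theta_0}2-e^{-\pi|A_0(t)|^2}|\lesssim t^{1/4}$. As $|A_0(t)|\leq R$, we deduce that $\theta_0>0$, that $\alpha_0\leq R$, and that \eqref{ampl} holds. By Proposition \ref{propbound} the amplitudes stay in a compact subset of $l^{2,s}$. They therefore converge to $\{\alpha_j\}$ in $l^{2,s}$.

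Finally let $r=\frac14t^{1/3}$ and $J=[r,2r]$. By \eqref{f2}, $\osc_JT(t')\lesssim\sqrt{t'}/r$ for all $t'$, so \eqref{avg} gives
$$\Big|\int\phi_J\,(\chi(t)-\chi(0))\,dx\Big|\lesssim\frac tr\lesssim t^{\frac23}.$$
On the other hand, for $x\in J$ we use \eqref{f1}, then \eqref{Gas} and \eqref{bpm}, to get
$$\chi(t,x)-\chi(t,0)=\mathcal R_t(G_t(x)-G_t(0))+O(t^{\frac23})=xT^+-\mathcal R_tG_t(0)+O(t^{\frac7{12}}).$$
Subtract $\chi(0,x)-\chi(0,0)=xT^+$ and integrate against $\phi_J$. We obtain
$$\chi(t,0)-\chi(0,0)=\mathcal R_tG_t(0)+O(t^{\frac7{12}}).$$
By \eqref{G} and \eqref{ampl}, $|G_t(0)|=2|A_0(t)|\sqrt t=2\alpha_0\sqrt t+O(t^{5/8})$. This proves \eqref{corner}.
\end{proof}

From now on smooth solutions are considered on $[0,1]\times\R$.

\section{Uniqueness of limits of smooth solutions}\label{secuniq}
The aim of this section is the following result. Implicit constants again depend only on $R$ and $s_0$.

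\begin{prop}\label{propuniq}
Let $\chi^n$ and $\tilde\chi^n$ be smooth solutions whose coefficients are bounded by $R$ in $l^{2,s_0}$, uniformly in $n$ and $t$. Suppose that they converge locally uniformly on $[0,1]\times\R$ to $\chi$ and $\tilde\chi$. If $\chi(t_0)=\tilde\chi(t_0)$ for some $t_0\in[0,1]$, then $\chi=\tilde\chi$.
\end{prop}

\subsection{The Lax pair}
For $X\in\R^3$ let
$$\underline X=\begin{pmatrix}X_3&X_1-iX_2\\X_1+iX_2&-X_3\end{pmatrix},\qquad\text{so that}\qquad\underline X\,\underline Y=(X\cdot Y)\,\mathrm{Id}+i\,\underline{X\wedge Y}.$$
Given a smooth solution $\chi$ and $z\in\CC$, consider the system \cite{Ta}
\begin{equation}\label{lax}
\psi_x=z\underline T\,\psi,\qquad\psi_t=\big(z\,\underline{T\wedge T_x}-2iz^2\underline T\big)\psi,\qquad\psi(t,x)\in\CC^2,\quad t>0.
\end{equation}
The two equations are compatible because $T_t=(T\wedge T_x)_x$. For a nonzero solution, let $h=\log|\psi|$, and define the unit vector $\nu\in\R^3$ by $X\cdot\nu=\psi^*\underline X\psi/|\psi|^2$. A direct computation gives
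\begin{gather}
h_x=(\re z)\,T\cdot\nu,\qquad h_t=(\re z)\,(T\wedge T_x)\cdot\nu+2\im(z^2)\,T\cdot\nu,\label{h}\\
\nu_x=2(\re z)\big(T-(T\cdot\nu)\nu\big)-2(\im z)\,T\wedge\nu,\qquad|\nu_x|=2|z|\,|T\wedge\nu|.\label{nu}
\end{gather}

We first give a rough bound, which holds down to $t=0$.

\begin{lemma}\label{lemrough}
If \eqref{Rk} holds and $|z|\geq1$, then for all $t,t'\in(0,1]$,
$$|h(t,k)-h(t',k)|\lesssim1+|z|^2|t-t'|.$$
\end{lemma}
\begin{proof}
Let $J$ be the interval of length $1/|z|$ centered at $k$. By \eqref{h}, $|h(t,k)-\int\phi_Jh(t)|\leq1$. By \eqref{nu} we may apply \eqref{flux} to $\Phi=|J|\phi_J\nu$. This gives $|\frac d{dt}\int\phi_Jh|\lesssim|z|^2+|z|/\sqrt t$, and we integrate in time.
\end{proof}

For times that are not too small we can determine $h$ up to an error that is sublinear in $z$. Let $K\geq1$ be a constant to be chosen later, and take
\begin{equation}\label{param}
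\arg z=\pm\frac\pi6,\qquad\lambda=|z|,\qquad\delta=\frac{2\sigma-1}4,\qquad t_*=\lambda^{-1-\delta},\qquad L=\lceil K\lambda\rceil.
\end{equation}

\begin{lemma}\label{lemfine}
Assume \eqref{Rk} for $k=0$, and let $\lambda\geq\lambda_0(R,s_0,K)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $t\geq t_*$ and $(T\cdot\nu)(t,x_0)\geq0$ for some $x_0\in[-2L,-1]$, then $|\nu-T|(t,x)\lesssim\lambda^{-\delta}$ for $x\in[x_0+\frac12,\frac12]$.
\item If such a point $x_0$ exists for every $t\in[t_*,1]$, then for $t,t'\in[t_*,1]$ and $|x|\leq\frac12$,
$$h(t,x)-h(t',0)=x\re z+2(t-t')\im(z^2)+O(\lambda^{1-\delta}).$$
\end{enumerate}
If instead $T\cdot\nu\leq0$ at a point $x_0\in[1,2L]$, the same statements hold with $|\nu+T|$ on $[-\frac12,x_0-\frac12]$ in (i), and with the opposite sign for the main terms in (ii).
\end{lemma}

\begin{proof}
Fix $t\geq t_*$. For large $\lambda$ we have $Lt_*\leq1$. By \eqref{ubound} and \eqref{ode}, the oscillation of $T$ on a subinterval of $[-3L,3L]$ of length at most $t_*$ is then $O(\lambda^{-2\delta})$. On a subinterval of length $1/\lambda$ it is therefore $O(\lambda^{-\delta})$. Set
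$$T^\lambda(x)=\lambda\int_{x-1/\lambda}^xT,\qquad\varepsilon=|T-T^\lambda|+\lambda^{-1}|T^\lambda_x|,\qquad f=|\nu-T^\lambda|^2.$$
Then $\varepsilon\lesssim\lambda^{-\delta}$ on $[-2L,2L]$. By \eqref{nu},
$$(\nu-T)\cdot\nu_x=-(\re z)(1+T\cdot\nu)|\nu-T|^2,\qquad|\nu_x|\leq2\lambda|\nu-T|.$$
Where $f\leq\frac94$ we have $1+T\cdot\nu\geq\frac12$, and Young's inequality gives
\begin{equation}\label{gron}
f_x\leq-c\lambda f+C\lambda\varepsilon^2,
\end{equation}
with absolute constants $c,C>0$. By assumption $f(x_0)\leq(\sqrt2+\varepsilon)^2<\frac94$. Hence $f<\frac94$ and \eqref{gron} hold on all of $[x_0,\frac12]$. It follows that $f(x)\lesssim e^{-c\lambda(x-x_0)}+\lambda^{-2\delta}$, which proves (i).

Let $I_1=[-\frac12,\frac12]$ and $H=\|T\|_{H^\sigma(I_0)}$. By \eqref{f3}, $1\lesssim H^2\lesssim t^{-\sigma}$. The usual estimate for translations in $H^\sigma$ gives $\|\varepsilon\|_{L^2(-5/8,1/2)}\lesssim\lambda^{-\sigma}H$. We integrate \eqref{gron} starting from $-\frac58$, and then use the bound on $\nu_x$. This yields
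$$\|\nu-T\|_{L^2(I_1)}+\|\nu-T^\lambda\|_{L^2(I_1)}+\lambda^{-1}\|\nu-T^\lambda\|_{H^1(I_1)}\lesssim\lambda^{-\sigma}H.$$
By interpolation, $\|\nu\|_{H^\sigma(I_1)}\lesssim H$. As $\nu$ and $T$ are unit vectors, $\nu\wedge T$ is $O(H)$ in $H^\sigma(I_1)$ and $O(\lambda^{-\sigma}H)$ in $L^2(I_1)$. Interpolating again, it is $O(\lambda^{1-2\sigma}H)$ in $H^{1-\sigma}(I_1)$. Thus, with $\phi=\phi_{I_1}$,
$$\Big|\int\phi\,(T\wedge T_x)\cdot\nu\Big|=\Big|\int\phi\,T_x\cdot(\nu\wedge T)\Big|\lesssim\lambda^{1-2\sigma}H^2,\qquad\int\phi\,(1-T\cdot\nu)\lesssim\lambda^{-2\sigma}H^2.$$
Inserting these bounds in \eqref{h}, we obtain
$$\Big|\frac d{dt}\int\phi\,h\,dx-2\im(z^2)\Big|\lesssim\lambda^{2-2\sigma}t^{-\sigma}=\lambda^{1-4\delta}t^{-\sigma}.$$
The right-hand side is integrable on $(0,1)$. Moreover $h_x=\re z+O(\lambda^{1-2\delta})$ on $I_1$, by (i). This proves (ii).

For the last assertion, note that the first equation in \eqref{lax} is invariant under $(T(x),\psi(x))\mapsto(-T(-x),\psi(-x))$. The estimates above thus hold for $\nu+T$, and we conclude from \eqref{h} in the same way.
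\end{proof}

\subsection{Proof of Proposition \ref{propuniq}}
Integer translations only change the value of $R$. By continuity, it is therefore enough to prove that $\chi(\bar t,\bar x)=\tilde\chi(\bar t,\bar x)$ for $\bar t>0$ and $|\bar x|\leq\frac12$.

Let $t_n=t_0$ if $t_0>0$, and $t_n=1/n$ if $t_0=0$. Then
\begin{equation}\label{data}
\chi^n(t_n)-\tilde\chi^n(t_n)\to0\quad\text{locally uniformly on }\R.
\end{equation}
Let $F_n$ and $\tilde F_n$ be the fundamental matrices of \eqref{lax} for $\chi^n$ and $\tilde\chi^n$, equal to the identity at $(t_n,0)$. They are entire in $z$ and have determinant one. Define
$$M_n(z)=\tilde F_n(\bar t,\bar x;z)\,F_n(\bar t,\bar x;z)^{-1}.$$
We have $M_n(0)=\mathrm{Id}$. Since $T=\chi_x$ and $T\wedge T_x=\chi_t$, differentiating \eqref{lax} at $z=0$ gives
\begin{equation}\label{sym}
M_n'(0)=\underline{X_n},\qquad X_n=(\tilde\chi^n-\chi^n)(\bar t,\bar x)-(\tilde\chi^n-\chi^n)(t_n,0).
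\end{equation}
The form of \eqref{lax} also gives $M_n(-\bar z)=(M_n(z)^*)^{-1}$. Hence $M_n$ is unitary on $i\R$, and $\|M_n(-\bar z)\|=\|M_n(z)\|$. By Lemma \ref{lemrough}, \eqref{h} and the maximum principle,
$$\|M_n(z)\|\leq e^{C(1+|z|^2)},\qquad z\in\CC.$$
Passing to a subsequence, $M_n$ converges locally uniformly to an entire function $M$ with the same bound and symmetries. We claim that
\begin{equation}\label{claim}
\|M(z)\|\leq e^{C|z|^{1-\delta}}\qquad\text{for }\arg z=\pm\tfrac\pi6\text{ and }|z|\text{ large}.
\end{equation}

Assume this for the moment. By symmetry, the same bound holds on the six rays $\arg z\in\frac\pi6+\frac\pi3\Z$. They bound sectors of opening $\frac\pi3$, and $M$ has order at most $2<3$. In the sector with bisector $\arg z=\vartheta$, apply the Phragm\'en--Lindel\"of principle to $M(z)\exp(-C'(e^{-i\vartheta}z)^{1-\delta})$, with $C'$ large. This shows that $M$ has order at most $1-\delta$. An entire function of order less than one that is bounded on a line is constant. So $M'(0)=0$, and \eqref{sym} and \eqref{data} give $\chi(\bar t,\bar x)=\tilde\chi(\bar t,\bar x)$.

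\subsubsection*{Proof of \eqref{claim}}
Fix $z$ as in \eqref{param}, with $\lambda$ so large that $t_*\leq\bar t$. Since $-1<2s_0<0$,
$$\frac1L\sum_{L\leq|k|\leq2L}\langle j-k\rangle^{2s_0}\lesssim\langle j\rangle^{2s_0},$$
as one sees by treating $|j|\geq4L$ and $|j|<4L$ separately. Hence, for each $n$, there is an integer $k\in[L,2L]$ such that the four sequences $A^n_{\cdot\pm k}(1)$ and $\tilde A^n_{\cdot\pm k}(1)$ are $O(1)$ in $l^{2,s_0}$. By Proposition \ref{propbound} they remain $O(1)$ at all times. Thus Lemma \ref{lemrough} applies to both solutions at the points $0$ and $\pm k$, with constants independent of $n$, $\lambda$ and $K$.

Let $t_n'=\max(t_n,t_*)$. Let $\psi$ solve \eqref{lax} for $\chi^n$, with $\nu=T$ at $(t_n',-k)$, normalized by $h(t_n',0)=0$. Since $\re z=\frac{\sqrt3}2\lambda$, Lemma \ref{lemfine}(i) and \eqref{h} give
$$h(t_n',-k)\leq-\tfrac12\lambda L.$$
Let $\tilde\psi$ solve \eqref{lax} for $\tilde\chi^n$, with $\tilde\psi(t_n,0)=\psi(t_n,0)$, and let $\tilde h=\log|\tilde\psi|$. Then $\tilde\psi(\bar t,\bar x)=M_n(z)\psi(\bar t,\bar x)$.

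At time $t_n$, integrate by parts in the identity
$$\partial_x(\tilde F_n^{-1}F_n)=z\,\tilde F_n^{-1}\,\underline{\partial_x(\chi^n-\tilde\chi^n)}\,F_n.$$
For fixed $z$, the matrices $F_n^{\pm1}(t_n)$, $\tilde F_n^{\pm1}(t_n)$ and their $x$-derivatives are bounded on $[-2L,2L]$, uniformly in $n$. By \eqref{data}, $\tilde F_n^{-1}F_n(t_n)\to\mathrm{Id}$ uniformly on this interval. So for $n$ large, depending on $z$,
$$|\tilde h(t_n,-k)-h(t_n,-k)|\leq1.$$

We now apply Lemma \ref{lemrough} at $-k$ and at $0$, and use $|h_x|,|\tilde h_x|\leq\lambda$. For all $t\in(0,1]$ we get
$$h(t,-k),\ \tilde h(t,-k)\leq-\tfrac12\lambda L+C_1\lambda^2,\qquad h(t,-1),\ \tilde h(t,-1)\geq-C_1\lambda^2,$$
with $C_1\geq1$ independent of $K$. Since $|t_n'-t_n|\leq t_*$, the same lemma also gives
$$|\tilde h(t_n',0)|\lesssim1+\lambda^2t_*\lesssim\lambda^{1-\delta}.$$
Choose $K=4C_1$. Then at every time each of $h_x$ and $\tilde h_x$ is nonnegative somewhere in $[-k,-1]$. By \eqref{h}, Lemma \ref{lemfine}(ii) applies to both $\psi$ and $\tilde\psi$, with $t'=t_n'$. The main terms are the same for the two solutions, so $|\tilde h-h|(\bar t,\bar x)\lesssim\lambda^{1-\delta}$. Thus, at $(\bar t,\bar x)$,
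$$|M_n(z)\psi|\leq e^{C\lambda^{1-\delta}}|\psi|,\qquad\nu=T+O(\lambda^{-\delta}).$$

Starting instead from $\nu=-T$ at $(t_n',k)$, we find a second vector $\psi^-$ that satisfies the same inequality, and for which $\nu^-=-T+O(\lambda^{-\delta})$ at $(\bar t,\bar x)$. The two vectors are almost orthogonal, because
$$|\psi^*\psi^-|^2=\tfrac12(1+\nu\cdot\nu^-)\,|\psi|^2|\psi^-|^2.$$
Therefore $\|M_n(z)\|\leq e^{C\lambda^{1-\delta}}$ for $n$ large. Letting $n\to\infty$ proves \eqref{claim}.\qed

\section{Proof of Theorem \ref{thmain}}\label{secmain}
Let $\Sigma^s$ be the set of families of curves $\chi(t)\in\Omega^s_t$, $t\in[0,1]$, that are limits of smooth solutions for the distance $\sup_{t\in[0,1]}d_s$. We shall prove that, for each $t_0\in[0,1]$, evaluation at $t_0$ is a homeomorphism from $\Sigma^s$ onto $\Omega_{t_0}^s$.

\subsubsection*{Convergence of smooth solutions}
Let $\chi^n$ be smooth solutions with $\chi^n(t_0)\to\gamma$ in $\Omega_{t_0}^s$. We show that $\chi^n$ converges in $\Sigma^s$, to a limit that depends only on $\gamma$.

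By Proposition \ref{propbound}, the set of all amplitudes $\amp(\chi^n(t))$ is relatively compact in $l^{2,s}$. When $t_0=0$, we apply that proposition at positive times chosen so that the amplitudes of $\chi^n$ are within $1/n$ of $\amp(\chi^n(0))$; such times exist by Proposition \ref{proplimit}. In particular, for each $k$, \eqref{Rk} holds uniformly in $n$. By \eqref{holder} and the Arzel\`a--Ascoli theorem, $\{\chi^n\}$ is relatively compact for locally uniform convergence on $[0,1]\times\R$. By Proposition \ref{propuniq} it has a single limit point $\chi$, which depends only on $\gamma$.

Let $t_n\to t$ in $[0,1]$. If $t>0$, Lemma \ref{lemtop} shows that $\chi(t)\in\Omega^s_t$, and that $\chi^n(t_n)\to\chi(t)$ for $d_s$ and in $H^{2+s}_{loc}$. Suppose $t=0$. The curve $\chi(0)$ is a limit of the polygonal lines $\chi^n(0)$, so it is a polygonal line and the angles converge. By compactness of the amplitudes, $\chi(0)\in\Omega_0^s$. By \eqref{ampl}, $\amp(\chi^n(t_n))\to\amp(\chi(0))$ componentwise, and hence in $l^{2,s}$.

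Since the sequence $t_n$ was arbitrary, $\chi$ is continuous for $d_s$ and $\sup_td_s(\chi^n(t),\chi(t))\to0$. For the same reason,
\begin{equation}\label{strong}
\chi^n\to\chi\quad\text{in } C((0,1];H^{2+s}_{loc}).
\end{equation}

The convergence in $\Sigma^s$ remains true if the $\chi^n$ are arbitrary elements of $\Sigma^s$, since we can replace $\chi^n$ by a smooth solution at distance at most $1/n$. Hence evaluation at $t_0$ is injective, has closed range, and has a continuous inverse on its range.

\subsubsection*{Surjectivity}
It remains to see that the range is dense. For $t_0>0$ it contains $\Omega_{t_0}^\infty$. For $t_0=0$ we use Theorems 1.1 and 1.3 of \cite{BV}. They show that a polygonal line with angles $\theta_j\in(0,\pi)$, whose amplitudes decay faster than any power of $j$, is the limit as $t\to0$ of a smooth solution. Such lines are dense in $\Omega_0^s$: keep a given line on $[-N,N]$, and continue it with very small and rapidly decaying amplitudes.

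\subsubsection*{Conclusion}
Define $\Psi_{1,t}(\chi(1))=\chi(t)$ for $\chi\in\Sigma^s$ and $t\in[0,1]$. This extends the Hasimoto solution map, and the extension is unique because $\Omega_1^\infty$ is dense. We have proved (ii) and (iii). By \eqref{strong} and \eqref{rules}, $T^n\wedge T^n_x\to T\wedge T_x$ in $C((0,1];H^{s_0}_{loc})$. Thus $\chi$ solves \eqref{BF}, which completes (i).

For (iv), approximate $\chi_1$ by truncating its coefficients. This does not increase $\|A_{\cdot+k}(1)\|_{l^{2,s_0}}$. Proposition \ref{propbound}, applied in $H^{s_0}$ to the translated solutions, gives \eqref{Rk} with a bound depending only on $R$ and $s_0$. By Proposition \ref{proplimit} the approximations satisfy \eqref{holder}--\eqref{corner} uniformly, and these estimates pass to the limit.\qed

\section{Proof of Theorem \ref{thill}}\label{secill}
\subsubsection*{The case $s<-\frac12$}
Let $G_t$ be the self-similar solution with $a=\sqrt n$, and consider the smooth solution $G_t(x+n)$. Its only nonzero coefficient is $A_{-n}$, so $\|A(1)\|_{l^{2,s}}\simeq n^{\frac12+s}\to0$. By \eqref{TS}, on any bounded interval its tangent vector is within $O(n^{-1/2})$ of $b^+$. After a rigid motion we obtain solutions $\chi^n$ such that $\chi^n(1)\to\gamma$ in $C^1_{loc}$ and $\chi^n(1,0)=\gamma(0)$, for a fixed line $\gamma$. On the other hand, by \eqref{G},
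$$|\chi^n(1,0)-\chi^n(t,0)|\geq|G_1(n)|-|G_t(n)|=\sqrt{n^2+4n}-\sqrt{n^2+4nt}\longrightarrow2(1-t).$$

\subsubsection*{The case $s=-\frac12$}
We use the transfer from high to low frequencies that causes norm inflation for the cubic NLS \cite{Ki,Oh}. Let $0\leq\zeta\leq1$ be smooth, supported in $[\frac34,4]$ and equal to $1$ on $[1,3]$. Let $\varepsilon=(\log n)^{-1/12}$, and let $v$ solve \eqref{NLSv} with $\hat v_j(\frac14)=\varepsilon\zeta(j/n)$. Then
$$\|v(\tfrac14)\|_{H^{-1/2}}+\|v(\tfrac14)\|_{L^1}\lesssim\varepsilon.$$
The second bound says that the curve at time $1$ has total curvature $O(\varepsilon)$ on bounded intervals. After a rigid motion it therefore converges to a line in $C^1_{loc}$.

The coefficients $c_k=e^{ik^2(\tau-\frac14)}\hat v_k$ satisfy
$$c_k'=\frac i{2\tau}\sum_{j_1-j_2+j_3=k}e^{i(\tau-\frac14)(k^2-j_1^2+j_2^2-j_3^2)}c_{j_1}\overline{c_{j_2}}c_{j_3}.$$
For the norm $\|c\|_{l^\infty}+n^{-1}\|c\|_{l^1}$, the datum is $O(\varepsilon)$ and the trilinear map on the right has norm $O(n^2)$. Up to the time $\tau_n=\frac14+\frac1{32n^2}$, the solution thus differs from its first Picard iterate by $O(\varepsilon^5)$.

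Let $0\leq k\leq n/2$, so that $c_k(\frac14)=0$. In the first iterate all the phases have size at most $1$, and all the products $c_{j_1}\overline{c_{j_2}}c_{j_3}$ are nonnegative. Those with $j_1,j_3\in[n,\frac32n]$ equal $\varepsilon^3$. Hence $|c_k(\tau_n)|\gtrsim\varepsilon^3$ for $n$ large, and
$$\|v(\tau_n)\|_{H^{-1/2}}\gtrsim\varepsilon^3\sqrt{\log n}=(\log n)^{\frac14}.$$
This proves (ii), with $t_n=1/(4\tau_n)$.\qed

\end{document}
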